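\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ck}{{\mathfrak k}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Lie algebras and Yang-Mills fields from a general fibre]{Lie algebras and Yang-Mills fields from quantum Kaluza-Klein models with a general matrix fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in quantum Riemannian geometry that the Lie algebra structure of a Kaluza-Klein model need not be assumed. Let the fibre be $M_N(\C)$ with any differential calculus, or more generally an algebra with trivial centre and a central frame. Then a direct product with spacetime has a product-type quantum Levi-Civita connection which can be continued along every variation of the metric if and only if the calculus comes from a Lie algebra $\ck$ of derivations. The continuation is unique and describes gravity, a $\ck$-valued Yang-Mills field and a sigma model field on spacetime. No form is assumed for the generalised braiding. For these fibres we also describe all quantum Levi-Civita connections on the product by cubic forms, compute their Ricci scalars and find an integer invariant which vanishes only for the Kaluza-Klein connection. For the fuzzy sphere, this shows that the flip hypothesis in the theorem of Liu and Majid follows for small deformation parameter from the existence of a classical limit, and that both uniqueness and the Yang-Mills form of the action fail if neither is assumed.
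\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

Kaluza-Klein theory obtains gauge fields from gravity in higher dimensions. Classically it needs two inputs, a Lie group acting on the fibre and an ansatz that discards most metrics on the total space \cite{ChoFre,Coq}. Realistic gauge couplings put the size of the fibre near the Planck length, so it is natural to let its coordinates be noncommutative and to ask how much of this input is still needed. Matrix fibres with a calculus built from their derivations go back to \cite{DKM,Mad}, and Madore and Mourad \cite{MadMou} observed that the number of Yang-Mills potentials is finite when the fibre has finitely many independent central 1-forms. We work in {\em quantum Riemannian geometry} (QRG) \cite{BegMa}, where a metric is necessarily central and a {\em quantum Levi-Civita connection} (QLC) comes with a generalised braiding $\sigma$ in place of the flip of tensor factors. As $\sigma$ is one of the unknowns, the equations for a QLC are nonlinear, and both existence and uniqueness are at issue.

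The closest earlier work is that of Liu and Majid \cite{LiuMa}, following \cite{ArgMa}. They showed that every metric on the product of spacetime $M$ with a fuzzy sphere has a unique QLC for which $\sigma$ is the flip on basis 1-forms, and that its Ricci scalar describes gravity, an $su_2$ Yang-Mills field and a Liouville-sigma model field. Fermions and quantisation of the fibre metric were added in \cite{LiuMa3,LiuMa4}; see \cite{Ma:rev} for a review. More recently, Majid \cite[Thm.~4.1]{Ma:time} proved existence and uniqueness when a classical coordinate is adjoined to any QRG with trivial centre, an anticommuting central basis and flip braiding. There are thus two hypotheses in these results. One is that the basis anticommutes, which amounts to supplying a Lie algebra. The other is the form of $\sigma$, which is also fixed in advance in the uniqueness theorems for centred bimodules compared in \cite{FMR}. For a calculus on $M_2(\C)$ whose basis does not anticommute, it was found in \cite{LiuMa1} that the metric is constrained and that the action contains a term which is not gauge invariant.

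In the present work we derive both hypotheses from a consistency requirement. In order to have field equations, or perturbation theory about a direct product vacuum, one must be able to vary the metric and have the connection follow. We prove that this is possible for all variations exactly when the fibre calculus is of {\em Lie type}, meaning that up to degree 2 it is the Chevalley-Eilenberg complex of a Lie algebra $\ck$ of derivations, and that $\sigma$ is then the flip. The theorem covers every calculus on every matrix algebra, hence every finite-dimensional $C^*$-algebra fibre with trivial centre, as well as the unreduced fuzzy sphere. The gauge algebras obtained from $M_N(\C)$ are precisely the Lie subalgebras of $su_N$.

After the preliminary Section~\ref{secpre}, Section~\ref{secQLC} analyses QLCs on the product with no assumption on $\sigma$. For a Lie type fibre, each differs from the Kaluza-Klein connection $\nabla^0$ by a totally symmetric tensor $T_{abc}$, and $({\rm flip}-\sigma)/2$ is an idempotent whose rank $r$ vanishes only for $\nabla^0$. Since $r$ is an integer, $\nabla^0$ is rigid. Section~\ref{seclap} gives the scalar Laplacian and Section~\ref{secR} gives the Ricci scalar of an arbitrary QLC. For a constant invariant fibre metric $h$, the latter is
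\[ R=\tilde R_M+R_h+\frac18h_{ij}F^i_{\mu\nu}F^{j\mu\nu}+\frac12\big(T_{abc}T^{abc}-T_aT^a\big).\]
The part without $T$ is the classical Kaluza-Klein expression and we claim no novelty for it. We show by example that the last term can shift the Lagrangian by an arbitrary function, so that some condition selecting $r=0$ is needed. Section~\ref{secgen} turns to a general calculus and proves the main result, Theorem~\ref{thmmain}. Section~\ref{seccon} concludes with a matrix fibre for the Standard Model gauge algebra and some questions left open.

\section{Preliminaries}\label{secpre}

\subsection{Conventions for QRG}\label{secQRG}

We follow \cite{BegMa}. A calculus on a unital $*$-algebra $A$ over $\C$ is a differential graded $*$-algebra $(\Omega,\extd)$ generated by $A$ and $\extd A$. A quantum metric is an element $\cg\in\Omega^1\tens_A\Omega^1$ with a bimodule inverse $(\ ,\ )$, such that $\wedge(\cg)=0$ and $\cg^\dagger=\cg$, where $\dagger={\rm flip}(*\tens *)$. We call $\dagger$-invariant tensors real. Invertibility implies that $\cg$ commutes with $A$. A bimodule connection $\nabla:\Omega^1\to\Omega^1\tens_A\Omega^1$ obeys
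\[ \nabla(f\omega)=\extd f\tens\omega+f\nabla\omega,\qquad \nabla(\omega f)=(\nabla\omega)f+\sigma(\omega\tens\extd f)\]
for a bimodule map $\sigma$. It extends to a bimodule connection $\nabla\tens\id+\sigma_{12}(\id\tens\nabla)$ on $\Omega^1\tens_A\Omega^1$ with braiding $\sigma_{12}\sigma_{23}$, where subscripts label tensor factors. A QLC is a bimodule connection with $\wedge\nabla=\extd$ and $\nabla\cg=0$. It is $*$-preserving if $\nabla\circ *=\sigma\circ\dagger\circ\nabla$, which we do not assume unless stated. The Laplacian, curvature and Ricci scalar are
\begin{gather*}
\square=(\ ,\ )\nabla\extd,\qquad R_\nabla=(\extd\tens\id-\id\wedge\nabla)\nabla,\\
R=(\ ,\ )((\ ,\ )\tens\id)(\id\tens i\tens\id)(\id\tens R_\nabla)\cg .
\end{gather*}
We need $R$ only when there is an anticommuting basis, and then $i:\Omega^2\to\Omega^1\tens_A\Omega^1$ is the antisymmetric lift. Classically, $R$ is $-1/2$ times the usual scalar curvature.

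\subsection{Framed fibres and fibres of Lie type}\label{secfibre}

We say that a fibre algebra $A_f$ with a calculus is {\em framed} if its centre is $\C1$, its 1-forms have a basis $s^1,\dots,s^m$ of central self-adjoint elements with $m\ge1$, and
\[ \ker\wedge=A_f\tens K,\qquad K\subseteq V\tens V,\qquad V={\rm span}_\C\{s^i\}.\]
The space $K$ of relations is $\dagger$-stable, hence spanned by its real elements. The $\del_i$ defined by $\extd f=(\del_if)s^i$ are $*$-derivations. They are linearly independent, since if $u^i\del_i=0$ then the module map $s^i\mapsto u^i$ vanishes on $A_f\extd A_f=\Omega^1$. The fibre is of {\em Lie type} if $K$ is the space $S^2V$ of symmetric tensors. The following elementary facts explain the name.

\begin{lemma}\label{lemfibre}
(i) For a fibre of Lie type there are real constants $c^i{}_{jk}$ with
\begin{equation}\label{MC} \extd s^i=-\tfrac12c^i{}_{jk}s^j\wedge s^k,\qquad [\del_j,\del_k]=c^i{}_{jk}\del_i,\end{equation}
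so that the $\del_i$ span a real Lie algebra $\ck$.

(ii) Every calculus on $M_N(\C)$ with $\Omega^1\ne0$ is framed. Up to degree 2, those of Lie type correspond to the nonzero Lie subalgebras $\ck\subseteq su_N$.
\end{lemma}
\begin{proof}
(i) Applying $\extd$ to $[f,s^i]=0$ gives $[f,\extd s^i]=-(\del_jf)(s^j\wedge s^i+s^i\wedge s^j)=0$, so $\extd s^i$ has constant coefficients. Then $\extd^2f=0$ gives the commutation relations, and the constants are real because the $\del_i$ are independent $*$-derivations.

(ii) The only simple $M_N(\C)$-bimodule is $M_N(\C)$ and every bimodule is a direct sum of copies of it. Hence every bimodule is $M_N(\C)$ tensored with its space of central elements, which we apply to $\Omega^1$ and $\ker\wedge$. The $*$-derivations of $M_N(\C)$ are the commutators with elements of $su_N$. Conversely, given $\ck\subseteq su_N$, take the Chevalley-Eilenberg complex $A_f\tens\Lambda\ck^*$. Its sub-bimodule $A_f\extd A_f$ has the form $A_f\tens V'$, and any $u$ annihilating $V'$ has $u^i\del_i=0$. So $V'=V$ and we have a calculus.
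\end{proof}

The fuzzy sphere $\C_\lambda[S^2]$, for real $\lambda\ne0,\pm1$, has relations $[y^i,y^j]=2\imath\lambda\eps_{ijk}y^k$ and $\sum_i(y^i)^2=1-\lambda^2$. With the calculus used in \cite{LiuMa}, it is of Lie type with $c^i{}_{jk}=\eps_{ijk}$ and
\[ \del_i=[\theta_i,\ ],\qquad \theta_i=\frac{y^i}{2\imath\lambda}.\]
Its invariant integral obeys $\int1=1$, $\int y^i=0$ and $\int y^iy^j=(1-\lambda^2)\delta^{ij}/3$.

\section{Quantum Levi-Civita connections on $C^\infty(M)\tens A_f$}\label{secQLC}

Let $M$ be a connected $n$-manifold, let $A_f$ be framed and give $A=C^\infty(M)\tens A_f$ the graded tensor product calculus. The centre of $A$ is $C^\infty(M)$ and the central 1-forms are the sections of $W=T^*_\C M\oplus V$, with local basis $\{e^a\}=\{\extd x^\mu,s^i\}$. Greek indices refer to $M$, the indices $i,j,k,l$ to the fibre and $a,b,c,d,p,q$ to both. We write $\tau$ for the flip on $W\tens W$. The kernel of $\wedge$ is spanned over $A$ by the sections of
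\[ \hat K={\rm span}\{\extd x^\mu\tens e^a+e^a\tens\extd x^\mu\}\oplus K,\]
and we will often use that
\begin{equation}\label{musym} \kappa_{\mu a}=\kappa_{a\mu}\quad\text{for all }\kappa\in S^2W+V\tens V,\text{ in particular for }\kappa\in\hat K.\end{equation}
As in \cite{ArgMa,LiuMa}, centrality means that a quantum metric has the form
\begin{equation}\label{metric} \cg=g_{ab}e^a\tens e^b=g_{\mu\nu}\extd x^\mu\tens\extd x^\nu+A_{\mu i}(\extd x^\mu\tens s^i+s^i\tens\extd x^\mu)+h_{ij}s^i\tens s^j\end{equation}
with coefficients in $C^\infty(M)$. Here $h$ is a hermitian matrix with values in $K$, which need not be symmetric for a general calculus. We write $g^{ab}=(e^a,e^b)$ for the inverse of $g_{ab}$.

Let $\nabla e^a=\gamma^a{}_{bc}e^b\tens e^c$ with $\gamma^a{}_{bc}\in A$. Zero torsion and (\ref{musym}) imply
\begin{equation}\label{tor} \gamma^a{}_{\mu b}=\gamma^a{}_{b\mu},\qquad \nabla\extd x^\mu\in A\hat K,\end{equation}
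while metric compatibility reads
\begin{equation}\label{mc} \del_ag_{bc}+\gamma^d{}_{ab}g_{dc}+(\sigma_{12}Y)_{abc}=0,\qquad Y_{abc}:=g_{ad}\gamma^d{}_{bc}.\end{equation}
We refer to this as the $(a,b,c)$ component of (\ref{mc}). We first collect some standard consequences of the axioms, cf.\ \cite{BegMa,LiuMa}.

\begin{lemma}\label{lemsig}
The braiding of a QLC is an invertible bundle map on $W\tens W$. It is the flip on $e^a\tens\extd x^\mu$, the image of $\id+\sigma$ lies in $\hat K$, and
\begin{equation}\label{yb} \sigma_{12}\sigma_{23}(\cg\tens w)=w\tens\cg\quad\text{for all }w\in W.\end{equation}
\end{lemma}
\begin{proof}
A bimodule map preserves central elements, so $\sigma$ is a bundle map. Comparing the two Leibniz rules on $fe^a=e^af$ gives
\begin{equation}\label{sigdf} \sigma(e^a\tens\extd f)=\extd f\tens e^a+[f,\nabla e^a],\end{equation}
and the commutator vanishes for $f\in C^\infty(M)$. Zero torsion applied to $\omega f$ gives $\wedge\sigma=-\wedge$. Applying $\nabla$ to $f\cg=\cg f$ gives (\ref{yb}) with $\extd f$ in place of $w$, and such forms generate $\Omega^1$. Finally, (\ref{yb}) and nondegeneracy of $\cg$ show that $\sigma$ is surjective at each point.
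\end{proof}

The next lemma is the source of the rigidity in all that follows.

\begin{lemma}\label{lemP}
Suppose that $K\subseteq S^2V$. Given a QLC, let $P=(\tau-\sigma)/2$ and write
\begin{equation}\label{PC} P(e^a\tens\extd x^\mu)=0,\qquad P(e^a\tens s^i)=g^{ad}C^i_{dbc}e^b\tens e^c.\end{equation}
Then $C^i_{abc}$ is totally symmetric in $a,b,c$ and $P^2=P$. The rank $r$ of $P$ is constant on $M$ and is given by
\begin{equation}\label{rank} r=g^{ab}C^i_{abi}=(\ ,\ )P(\cg).\end{equation}
\end{lemma}
\begin{proof}
Here $g_{ab}$ is symmetric and $2P=(\id+\tau)-(\id+\sigma)$ has image in $S^2W$, so $C^i_{abc}=C^i_{acb}$. Substituting $\sigma=\tau-2P$ into (\ref{yb}) with $w=s^i$, and noting that $C^i=P_{23}(\cg\tens s^i)$, we obtain
\[ C^i_{cab}+C^i_{bac}=2(P_{12}C^i)_{abc}.\]
The first term and the right hand side are symmetric in $a,b$, hence so is the second term. Thus $C^i$ is totally symmetric and the equation becomes $P_{12}C^i=C^i$. The tensors $C^i_{abc}e^a\tens e^b$ span the image of $P$, so $P^2=P$. The rank is therefore the trace $g^{ab}C^i_{bai}$, which is continuous and integer valued. Finally, $(\ ,\ )P(\cg)=g^{bc}C^i_{ibc}$ is the same number by total symmetry.
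\end{proof}

We call $r$ the {\em rank} of the QLC. A fibre whose size varies over spacetime already forces it to vanish.

\begin{proposition}\label{propwarp}
Suppose that $K\subseteq S^2V$ and let $\cg=\cg_M+\varphi h$, where $\cg_M$ is a metric on $M$, $h$ is a constant fibre metric and $\varphi\in C^\infty(M)$ is nowhere zero and not constant. If $\cg$ has a QLC then $\sigma=\tau$ and $K=S^2V$.
\end{proposition}
\begin{proof}
Equation (\ref{mc}) becomes
\begin{equation}\label{mcsym} \del_ag_{bc}+Y_{cab}+Y_{bac}=2(P_{12}Y)_{abc}.\end{equation}
The left side is symmetric in $b,c$ and the right in $a,b$, so $P_{12}Y$ is totally symmetric. Take normal coordinates for $\cg_M$ at a point where $\extd\varphi\neq0$, fix $\mu$ with $\del_\mu\varphi\ne0$, and put $y_{ab}=Y_{ab\mu}=Y_{a\mu b}$ and $z_{ab}=Y_{\mu ab}$ at this point. The $(a,b,\mu)$ and $(\mu,a,b)$ components of (\ref{mcsym}) are
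\[ z+\tau y=2Py,\qquad (\del_\mu\varphi)h+\tau y+y=2Py.\]
By (\ref{tor}), $z$ is symmetric, so $y$ is symmetric by the first equation. The second then says $(\del_\mu\varphi)h=2(P-\id)y$, whence $P(h)=0$. As $P(\cg_M)=0$, we have $r=0$ by (\ref{rank}) and $\sigma=\tau$ everywhere. Then $S^2W={\rm image}(\id+\sigma)\subseteq\hat K$.
\end{proof}

From here until Section~\ref{secgen}, the fibre is of Lie type and the metric is an arbitrary one of the form (\ref{metric}). We raise and lower the indices $a,b,\dots$ with $g_{ab}$ and extend $c^a{}_{bc}$ by zero when any index is Greek. Zero torsion is $\gamma^a{}_{bc}-\gamma^a{}_{cb}=-c^a{}_{bc}$. Together with (\ref{mcsym}) at $P=0$, this is solved by the Koszul formula
\begin{equation}\label{koszul} Y^0_{abc}=-\tfrac12\big(\del_bg_{ac}+\del_cg_{ab}-\del_ag_{bc}+c_{abc}+c_{bac}+c_{cab}\big).\end{equation}
These coefficients are real and central, so they define a $*$-preserving QLC $\nabla^0$ with $\sigma=\tau$. We call it the {\em Kaluza-Klein connection}; for the fuzzy sphere it is the one in \cite{LiuMa}. Since $\del_ig_{ab}=0$, we have
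\begin{equation}\label{skew} Y^0_{aic}=-Y^0_{cia}.\end{equation}

Now let $\nabla$ be any QLC and write $Y=Y^0+T$. Zero torsion says that $T_{abc}=T_{acb}$, and (\ref{mcsym}) reduces to
\[ T_{cab}+T_{bac}=2\big(P_{12}(Y^0+T)\big)_{abc}.\]
As in Lemma~\ref{lemP}, this makes $T$ totally symmetric, and then $T=P_{12}(Y^0+T)$. Because $P$ is idempotent, this splits into $P_{12}T=T$ and $P_{12}Y^0=0$. Writing these and (\ref{sigdf}) in components, we have
\begin{equation}\label{Teqs} [T_{abc},f]=2C^i_{abc}\del_if,\qquad C^i_{abd}T^d{}_{ic}=T_{abc},\qquad C^i_{abd}\gamma^{0d}{}_{ic}=0\end{equation}
for all $f\in A$.

Conversely, suppose that a totally symmetric $T$ obeys (\ref{Teqs}) for some functions $C^i_{abc}$ on $M$. These are then unique and totally symmetric, as the $\del_i$ are independent. Define $P$ by (\ref{PC}) and $\sigma=\tau-2P$. The first equation is (\ref{sigdf}), which gives the right Leibniz rule, the other two give (\ref{mcsym}), and the torsion vanishes by symmetry of $T$.

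It remains to consider reality. Let $T^{(a)}=T^a{}_{bc}e^b\tens e^c$, so that $PT^{(a)}=T^{(a)}$. By (\ref{skew}) and the last equation of (\ref{Teqs}), $P\tau\nabla^0e^a=0$. The $*$-preserving condition, which need only be checked on the basis, is therefore $T^{(a)}=(\id-2P)T^{(a)*}$, with $*$ applied to the coefficients. As $(\id-2P)^2=\id$, this is equivalent to $T^{(a)*}=-T^{(a)}$. We have arrived at the following.

\begin{theorem}\label{thmclass}
For a fibre of Lie type and any quantum metric (\ref{metric}), the QLCs on the product are exactly
\[ \nabla e^a=\nabla^0e^a+T^a{}_{bc}e^b\tens e^c\]
with $T_{abc}\in A$ a totally symmetric solution of (\ref{Teqs}). The QLC is $*$-preserving if and only if $T_{abc}^*=-T_{abc}$.
\end{theorem}

If the $\del_i=[\theta_i,\ ]$ are inner then the first equation says that $T-2\theta_iC^i$ is central, and the rest are finitely many algebraic equations at each point of $M$.

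For any framed fibre, we call a QLC {\em regular} if $\id+\sigma$ is injective on $\hat K$. This means that $W\tens W=\hat K\oplus\ker(\id+\sigma)$, so that the tensors which are antisymmetric according to $\sigma$ form a copy of the 2-forms. Invertibility of this kind appears in \cite[Sec.~3]{Ma:time} as a way to solve for a connection.

\begin{corollary}\label{coruniq}
For a fibre of Lie type, each of the following conditions on a QLC is equivalent to $\nabla=\nabla^0$:
\[ r=0;\qquad \sigma(\cg)=\cg;\qquad (\ ,\ )\sigma=(\ ,\ );\qquad \nabla\text{ is regular}.\]
It suffices that the condition holds at one point of $M$. For the fuzzy sphere, a family of QLCs whose coefficients at one point stay bounded as $\lambda\to0$ equals $\nabla^0$ for all small $\lambda$.
\end{corollary}
\begin{proof}
If $r=0$ then $P=0$ and $T=P_{12}T=0$. The second and third conditions give $r=0$ by (\ref{rank}), and so does the fourth since $\sigma=-\id$ on ${\rm image}(P)\subseteq\hat K$. All four hold for $\nabla^0$. On the fuzzy sphere, $T-y^iC^i/(\imath\lambda)$ is central, so the coefficient of $y^i$ in $\gamma^a{}_{bc}$ is $\gamma^a{}_{bc|i}=g^{ad}C^i_{dbc}/(\imath\lambda)$. By (\ref{rank}),
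\[ r=\imath\lambda\sum_{a,i}\gamma^a{}_{ai|i}.\]
If these coefficients are bounded by $L$ then $r\le3(n+3)L|\lambda|$, and $r$ is an integer.
\end{proof}

In \cite{LiuMa}, both boundedness as $\lambda\to0$ and the vanishing of possible $O(\lambda)$ corrections to the flip were assumed. We see that such corrections cannot occur.

There are, however, QLCs of positive rank. Suppose that $\del_i=[\theta_i,\ ]$ with $\theta_i^*=-\theta_i$. For $I=1,\dots,r$, take real functions $u^i_I,n_I$ and real sections $v_I=v_{Ia}e^a$ of $W$ such that
\begin{equation}\label{uv} (v_I,v_J)\,u_I^iv_{Ji}=\delta_{IJ},\qquad u^i_Iv_{Id}\gamma^{0d}{}_{ic}=0,\end{equation}
with no sum on $I,J$. Then
\begin{equation}\label{exotic} T=\sum_It_I\,v_I\tens v_I\tens v_I,\qquad t_I=2u_I^i\theta_i+\imath n_I\end{equation}
solves (\ref{Teqs}) with $C^i=\sum_Iu^i_Iv_I^{\tens3}$, and so defines a $*$-preserving QLC of rank $r$. In the physical dimension, these exist locally for almost all metrics.

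\begin{proposition}\label{propgeneric}
Let $n=4$ and let the fibre be the fuzzy sphere. There is a nonzero polynomial in $g_{ab},\del_\mu g_{ab}$ such that, on the part of a coordinate patch where it does not vanish, $\cg$ has a $*$-preserving QLC of rank 1.
\end{proposition}
\begin{proof}
By (\ref{skew}), $\Lambda_{ac}=Y^0_{a3c}$ is an antisymmetric $7\times7$ matrix. Its signed $6\times6$ principal Pfaffians form a vector $v^a$ with $v^a\Lambda_{ac}=0$, which is nonzero when $\Lambda$ has rank 6. Put $v_a=g_{ab}v^b$ and consider the polynomial $\Delta=v^av_a\,v_3$, where $3$ is a fibre index. Where $\Delta\ne0$, we solve (\ref{uv}) by this $v$ and $u^i=\delta^i_3/\Delta$. To see that $\Delta$ is not identically zero, take a point where $g_{\mu\nu}$ is Minkowskian, $A_{\mu i}=0$, $h_{ij}=\delta_{ij}$, and the only nonzero first derivatives are $\del_\mu A_{\nu3}=\frac12F_{\mu\nu}$ with $F$ antisymmetric and invertible. Then $\Lambda$ is block diagonal with blocks $\frac12F_{\mu\nu}$ and $-\frac12\eps_{i3j}$, so $v$ is a nonzero multiple of $s^3$.
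\end{proof}

\section{Scalar fields on the product}\label{seclap}

We now suppose that $h_{ij}$ is invertible and introduce, as in \cite{LiuMa,LiuMa4}, the spacetime fields
\begin{gather*}
\tilde A^i_\mu=h^{ij}A_{\mu j},\qquad \tilde g_{\mu\nu}=g_{\mu\nu}-h_{ij}\tilde A^i_\mu\tilde A^j_\nu,\qquad F^i_{\mu\nu}=\del_\mu\tilde A^i_\nu-\del_\nu\tilde A^i_\mu-c^i{}_{jk}\tilde A^j_\mu\tilde A^k_\nu,\\
(D_\mu h)_{ij}=\del_\mu h_{ij}+\tilde A^k_\mu(c^l{}_{ki}h_{lj}+c^l{}_{kj}h_{il}),\qquad \Phi_\mu=h^{-1}D_\mu h.
\end{gather*}
Their Greek indices are raised with $\tilde g$, whose Levi-Civita connection is $\tilde\nabla$ with Christoffel symbols $\tilde\Gamma$. On elements of $A$ we put $D_\mu=\del_\mu-\tilde A^i_\mu\del_i$.

Calculations with $\nabla^0$ can be done classically. Let $G$ be a Lie group with Lie algebra $\ck$, whose left-invariant forms and vector fields also obey (\ref{MC}). Then (\ref{metric}) can be read as a metric on $M\times G$, and (\ref{koszul}) is its Levi-Civita connection. The curvature and Laplacian of $\nabla^0$ are computed from functions on $M$ using only (\ref{MC}), so they are given by the same expressions in both readings. On $M\times G$, the $D_\mu$ are orthogonal to the $\del_i$, have inner products $\tilde g_{\mu\nu}$ and obey
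\[ [D_\mu,D_\nu]=-F^i_{\mu\nu}\del_i,\qquad [D_\mu,\del_j]=-\tilde A^k_\mu c^l{}_{kj}\del_l.\]
The classical Koszul formula then gives
\begin{equation}\label{frame} \nabla^0_{D_\mu}D_\nu=\tilde\Gamma^\rho_{\mu\nu}D_\rho-\tfrac12F^i_{\mu\nu}\del_i,\qquad \nabla^0_{\del_i}\del_j=\nabla^h_{\del_i}\del_j-\tfrac12(D^\mu h)_{ij}D_\mu,\end{equation}
where $\nabla^h$ is the Levi-Civita connection of the fibre.

\begin{proposition}\label{proplap}
The Laplacian of any QLC on the product is
\[ \square f=\tilde g^{\mu\nu}(D_\mu D_\nu-\tilde\Gamma^\rho_{\mu\nu}D_\rho)f+\square_hf+\tfrac12\Tr(\Phi^\mu)D_\mu f+(\del_af)T^a,\]
where $T_a=g^{bc}T_{abc}$ and $\square_h=h^{ij}(\del_i-c^k{}_{ik})\del_j$.
\end{proposition}
\begin{proof}
By the left Leibniz rule, $\square f=g^{bc}(\del_b\del_cf+(\del_af)\gamma^a{}_{bc})$, so $T$ contributes the last term. The rest is the trace of the classical Hessian in the frame $D_\mu,\del_i$. We read this off from (\ref{frame}), using $h^{ij}\nabla^h_{\del_i}\del_j=h^{ij}c^k{}_{ik}\del_j$.
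\end{proof}

For a matrix fibre, $\ck$ is compact and $c^k{}_{ik}=0$. If $r=0$ and $h$ is constant, positive and ad-invariant, a massless scalar on the product therefore gives one minimally coupled multiplet for each irreducible $\ck$-module in $M_N(\C)$. Its square mass is the value of the Casimir $-h^{ij}\del_i\del_j$.

\section{Ricci scalar of a general QLC and the Yang-Mills action}\label{secR}

We keep the notation of the preceding section. Let $\tilde R_M$ and $R_h$ be the Ricci scalars of $\tilde g$ and of the fibre metric $h$ with its flip QLC, both in the QRG normalisation.

\begin{theorem}\label{thmR}
The Ricci scalar of any QLC on the product is
\[ R=R^0+\tfrac12\big(T_{abc}T^{abc}-T_aT^a\big),\]
where
\begin{equation}\label{R0}
\begin{split} R^0={}&\tilde R_M+R_h+\tfrac18h_{ij}F^i_{\mu\nu}F^{j\mu\nu}+\tfrac12\tilde\nabla^\mu\Tr(\Phi_\mu)\\
&+\tfrac18\big(\Tr(\Phi_\mu\Phi^\mu)+\Tr(\Phi_\mu)\Tr(\Phi^\mu)\big).\end{split}
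\end{equation}
\end{theorem}
\begin{proof}
For $\nabla^0$ we use O'Neill's formula \cite[9.37]{Bes}. This says that the usual scalar curvature of the total space of a Riemannian submersion is the sum of those of the base and the fibre, plus
\[ -|\mathcal A|^2-|\mathcal B|^2-|\mathcal N|^2+2\,{\rm div}\,\mathcal N.\]
Here $\mathcal A$ is the vertical part of the covariant derivative of one horizontal field along another, $\mathcal B$ is the second fundamental form of the fibres, $\mathcal N$ is its trace, and the divergence is taken over horizontal directions. As a rational identity in the metric and its derivatives, the formula holds in any signature. By (\ref{frame}),
\[ |\mathcal A|^2=\tfrac14h_{ij}F^i_{\mu\nu}F^{j\mu\nu},\qquad |\mathcal B|^2=\tfrac14\Tr(\Phi_\mu\Phi^\mu),\qquad \mathcal N=-\tfrac12\Tr(\Phi^\mu)D_\mu.\]
Multiplying by $-1/2$ gives (\ref{R0}).

For a general QLC, put $\omega^a{}_c=\gamma^a{}_{bc}e^b$. The definitions in Section~\ref{secQRG} give
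\[ \extd\omega^a{}_c-\omega^a{}_b\wedge\omega^b{}_c=\tfrac12R^a{}_{cpq}e^p\wedge e^q,\qquad R=\tfrac12g^{ap}g^{cq}R_{acpq},\]
with $R_{acpq}$ antisymmetric in $p,q$. Write $\omega=\omega^0+\beta$, where $\beta_{ac}=T_{abc}e^b$. We have $\extd g_{ac}=-\omega^0_{ac}-\omega^0_{ca}$, and the $\omega^0$ anticommute with all 1-forms as their coefficients are central. After lowering $a$, the part of the curvature linear in $\beta$ is therefore
\[ \extd\beta_{ac}+\omega^{0b}{}_a\wedge\beta_{bc}+\omega^{0b}{}_c\wedge\beta_{ab}.\]
This is symmetric in $a,c$ and does not contribute to $R$. The quadratic part adds $T^a{}_{qb}T^b{}_{pc}-T^a{}_{pb}T^b{}_{qc}$ to $R^a{}_{cpq}$, which contracts to the stated term.
\end{proof}

For $\ck=su_2$, (\ref{R0}) recovers the Ricci scalar of \cite{LiuMa}. The extra term has the form familiar from statistical manifolds \cite{Opo}, where a connection differs from the Levi-Civita one by a cubic form. Classically, such a connection is not metric compatible. Here it is, because $\sigma$ acts as $-1$ on the first two factors of $T$.

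For the family (\ref{exotic}), the theorem gives
\[ R-R^0=\tfrac12\sum_{I\ne J}t_It_J\,(v_I,v_J)\big((v_I,v_J)^2-(v_I,v_I)(v_J,v_J)\big).\]
Thus the QLCs in Proposition~\ref{propgeneric} have the same Ricci scalar as $\nabla^0$, but in rank 2 it can change. Take the direct product of Minkowski space with the fuzzy sphere, with $h_{ij}=\delta_{ij}$ and $x^1$ a spatial coordinate, and set
\[ v_I=s^I+\extd x^1,\qquad u^i_I=\tfrac12\delta^i_I,\qquad t_I=\frac{y^I+\chi_I}{2\imath\lambda},\qquad I=1,2,\]
for any real functions $\chi_I$ on $M$. Then $(v_I,v_I)=2$ and $(v_1,v_2)=1$, and (\ref{uv}) holds since the only nonzero coefficients of $\nabla^0$ are $\gamma^{0i}{}_{jk}=-\frac12\eps_{ijk}$. We find
\begin{equation}\label{shift} R-R^0=\frac{3}{8\lambda^2}\{y^1+\chi_1,\,y^2+\chi_2\},\qquad \int_{\C_\lambda[S^2]}(R-R^0)=\frac{3\chi_1\chi_2}{4\lambda^2}.\end{equation}
If all $*$-preserving QLCs are admitted, the spacetime Lagrangian of this fixed metric can therefore be any real function. The QRG axioms for a single metric do not determine the action.

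\section{General fibre calculus and the emergence of a Lie algebra}\label{secgen}

We now return to an arbitrary framed fibre, so that $K$ is unrestricted and $h$ need not be symmetric. We call a QLC {\em transparent} at a point if $\sigma(\extd x^\mu\tens s^i)=s^i\tens\extd x^\mu$ there. This is the simplifying assumption made in \cite{ArgMa,LiuMa1}, and it does not prescribe $\sigma(s^i\tens s^j)$.

\begin{lemma}\label{lemtrans}
Consider a QLC at a point where $A_{\mu i}=0$. If it is regular there then it is transparent there. If it is transparent there then the image of $\sigma-\tau$ lies in $V\tens V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemsig}, both $S=\sigma-\tau$ and $S'=\sigma^{-1}-\tau$ have image in $\hat K+S^2W$. For $w\in W$, apply $\sigma_{12}^{-1}$ to (\ref{yb}) and subtract $g_{ab}e^a\tens w\tens e^b$ to obtain
\[ \Sigma:=g_{ab}e^a\tens S(e^b\tens w)=S'(w\tens e^a)\tens g_{ab}e^b.\]
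We can apply (\ref{musym}) to the last two factors of the first expression and to the first two factors of the second. Hence
\begin{equation}\label{Sig} \Sigma_{ab\mu}=\Sigma_{a\mu b}=\Sigma_{\mu ab}.\end{equation}
Let $\alpha=g_{\mu\nu}\extd x^\nu$; as $A_{\mu i}=0$, these forms span the cotangent space of $M$. Equality of the outer terms in (\ref{Sig}) says that
\[ Q:=\sigma(\alpha\tens w)-w\tens\alpha=\sigma^{-1}(w\tens\alpha)-\alpha\tens w.\]
Applying $\sigma$ to the second expression gives $\sigma Q=-Q$. On the other hand,
\[ Q=(\id+\sigma)(\alpha\tens w)-(\alpha\tens w+w\tens\alpha)\in\hat K.\]
So regularity forces $Q=0$, which is transparency. If $Q=0$ for all $\alpha,w$ then all the terms of (\ref{Sig}) vanish, which is the last assertion.
\end{proof}

Fix a direct product metric $\cg_0=\cg_M+h$, with $h$ a constant quantum metric on the fibre. We say that a QLC for it is of {\em product type} if it restricts on $\Omega^1(M)$ to the Levi-Civita connection of $\cg_M$. A {\em variation} is a compactly supported real section $\delta$ of $\hat K$, so that $\cg_t=\cg_0+t\delta$ is a quantum metric for small real $t$. A family of connections $\nabla_t$ is {\em differentiable} at $t=0$ if its coefficients are so when evaluated at any point of $M$ and against any linear functional on $A_f$. Then $\sigma_t$ is pointwise differentiable at $t=0$ as well, by (\ref{sigdf}) and the fact that each $s^i$ is a finite sum of terms $f'\extd f$.

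\begin{theorem}\label{thmmain}
Let $\dim M\ge2$, let $A_f$ be any framed fibre and let $\cg_0$ be a direct product metric. The following are equivalent.
\begin{enumerate}
\item[(a)] The fibre is of Lie type.
\item[(b)] There is a QLC $\nabla_0$ of product type for $\cg_0$ which, for every variation, extends for small $t$ to a family $\nabla_t$ of QLCs for $\cg_t$, differentiable at $t=0$.
\item[(c)] For every variation, there is $t\ne0$ such that $\cg_t$ is a metric with a regular QLC.
\item[(d)] For every variation, there is $t\ne0$ such that $\cg_t$ is a metric with a transparent QLC.
\end{enumerate}
When these hold, every quantum metric on the product has exactly one regular QLC, namely $\nabla^0$, and every family in (b) consists of these for small $t$. For invertible $h_{ij}$, its Ricci scalar is the Einstein-Yang-Mills-sigma model Lagrangian (\ref{R0}) with gauge algebra $\ck$.
\end{theorem}
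\begin{proof}
If (a) holds then (\ref{koszul}) provides the connections in (b), (c) and (d). For the converse, fix $x\in M$ and normal coordinates $x^0,x^1,\dots$ for $\cg_M$ centred at $x$, with $g_{\mu\nu}(x)$ diagonal. We use only variations which near $x$ have the form $\delta=x^\nu\kappa$, with $\kappa\in\hat K$ real and constant. For these, $\cg_t(x)=\cg_0(x)$, so that Lemma~\ref{lemtrans} applies at $x$. All equations below are evaluated at $x$.

(1) We first show that (b) makes $\nabla_0$ regular at $x$. Fix $\mu$ and put, for $\nabla_t$,
\[ y_{ab}=Y_{ab\mu}=Y_{a\mu b},\qquad z_{ab}=Y_{\mu ab}=\gamma^d{}_{ab}g_{d\mu},\qquad J_{ab}=\del_a\delta_{\mu b}=\del_a\delta_{b\mu}.\]
Subtract the $(a,\mu,b)$ component of (\ref{mc}) from the $(\mu,a,b)$ component. The middle terms cancel by (\ref{tor}). In the last terms we may replace $\sigma$ by $-\id$, by (\ref{musym}) and Lemma~\ref{lemsig}. This gives $y=z-t\del_\mu\delta+tJ$. The $(a,b,\mu)$ component is $tJ+z+\sigma_ty=0$, so that
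\[ t\,\sigma_t(\del_\mu\delta)=(\id+\sigma_t)(z+tJ).\]
Here $z\in A_f\tens\hat K$ by (\ref{tor}), and $z=0$ at $t=0$ because $\nabla_0$ is of product type. Apply a linear functional on $A_f$ taking $1$ to $1$, divide by $t$ and let $t\to0$. Writing $L=(\id+\sigma_0)\hat K$, we obtain
\[ \sigma_0(\del_\mu\delta)-(\id+\sigma_0)J\in L.\]
Now take $\delta=x^1\kappa$, for which $J=\extd x^1\tens\kappa_{\mu b}e^b$. The case $\mu=0$, with $\kappa=\extd x^0\tens e^b+e^b\tens\extd x^0$ for each $b$, shows that $(\id+\sigma_0)(\extd x^1\tens w)\in L$ for all $w\in W$. The case $\mu=1$ then shows that $\sigma_0\kappa\in L$ for all $\kappa\in\hat K$. As $\sigma_0$ is invertible, $\dim L\ge\dim\hat K$, so $\id+\sigma_0$ is injective on $\hat K$. By continuity, every family in (b) is regular at $x$ for small $t$.

(2) By (1) and Lemma~\ref{lemtrans}, each of (b), (c), (d) provides, for each of our variations, a value $t\ne0$ and a QLC for $\cg_t$ such that $\sigma-\tau$ has image in $V\tens V$ at $x$. Hence
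\begin{equation}\label{mctrans} t\del_a\delta_{bc}+\gamma^d{}_{ab}g_{dc}+g_{bd}\gamma^d{}_{ac}=0\quad\text{whenever $a$ or $b$ is Greek}.\end{equation}
Take $\delta=x^0(\extd x^0\tens\xi+\xi\tens\extd x^0)$, where $\xi=\xi_is^i$ has real components. The $(i,0,0)$ component of (\ref{mctrans}) gives $\gamma^0{}_{i0}=0$, and so $\gamma^0{}_{0i}=0$ by (\ref{tor}). The $(0,0,i)$ and $(0,i,0)$ components then read
\[ t\xi_i+\gamma^j{}_{00}h_{ji}=0,\qquad t\xi_i+h_{ij}\gamma^j{}_{00}=0.\]
Thus $h^{-1}\xi=(h^T)^{-1}\xi$ for every real $\xi$, and $h$ is symmetric.

(3) Next take $\delta=x^0\kappa$ with $\kappa\in K$ real. The $(0,i,j)$ component of (\ref{mctrans}) is
\[ t\kappa_{ij}+\gamma^l{}_{0i}h_{lj}+h_{il}\gamma^l{}_{0j}=0.\]
Since $h$ is symmetric, so is $\kappa$. The real elements span $K$, hence $K\subseteq S^2V$.

(4) Finally take $\delta=\chi h$, where $\chi$ is a real function of compact support equal to $x^0$ near $x$. Then $\cg_t=\cg_M+(1+t\chi)h$ has a QLC for some $t\ne0$, and Proposition~\ref{propwarp} gives $K=S^2V$. This proves (a).

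The remaining assertions follow from (1), Corollary~\ref{coruniq} and Theorem~\ref{thmR}.
\end{proof}

Condition (b) makes no reference to the braiding. Moreover, the proof of (a) did not use reality of the connections, while $\nabla^0$ is $*$-preserving, so the theorem holds whether or not one requires QLCs to be $*$-preserving. For $M=\R$ and a transparent connection, component equations of the kind used in steps (2) and (3) appear in \cite[Thm.~3.3]{Ma:time}, where they serve to construct solutions.

\subsection{Restriction to matrix fibres}

Combining the theorem with Lemma~\ref{lemfibre}, we obtain a classification with no hypothesis on the calculus.

\begin{corollary}\label{cormat}
The calculi on $M_N(\C)$ with $\Omega^1\ne0$ which admit a direct product metric obeying any of (b), (c), (d) are, up to degree 2, exactly the Chevalley-Eilenberg complexes of the nonzero Lie subalgebras $\ck\subseteq su_N$. In particular, the gauge algebra of such a model is compact, and every nonzero compact Lie algebra occurs for some $N$.
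\end{corollary}

For example, $su_2$ has no 2-dimensional subalgebra. On $M_2(\C)$, the only possibilities are therefore Maxwell theory, from a 1-dimensional calculus, and $su_2$ Yang-Mills theory, from the reduced fuzzy sphere. The 2-dimensional calculus in \cite{LiuMa1} was found there to constrain the metric on the product. The corollary shows that constraints on the metrics with a transparent QLC cannot be avoided by another choice of fibre metric, fibre connection or $\Omega^2$.

\section{Concluding remarks}\label{seccon}

Centrality of the quantum metric was already known to give the cylinder ansatz \cite{ArgMa,LiuMa}. We have seen that the freedom to vary this metric about a product vacuum gives the rest of the Kaluza-Klein structure. It forces the fibre 1-forms to anticommute, which supplies the Lie algebra, and it selects $\nabla^0$ among all QLCs, which by (\ref{shift}) is needed to fix the action.

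The argument does not select a particular $\ck$, but it allows the Standard Model one. Take $A_f=M_5(\C)$ and the usual subalgebra $\ck=su_3\oplus su_2\oplus u_1\subset su_5$, with basis normalised by $\Tr(\theta_i\theta_j)=-\delta_{ij}/2$. Let $h$ be a positive constant $h_3,h_2,h_1$ times the identity on the respective summands. With the action $-\frac{1}{8\pi G_N}\int\sqrt{-|\tilde g|}\,R$ as in \cite{LiuMa}, where $G_N$ is Newton's constant, (\ref{R0}) gives three Yang-Mills terms with independent couplings $g_I^2=16\pi G_N/h_I$. By Proposition~\ref{proplap}, a massless real scalar on the product gives two massless singlets, a colour octet, a weak triplet and a complex $(3,2)$ multiplet of hypercharge $-5/6$. The last three have square masses
\[ \frac3{h_3},\qquad \frac2{h_2},\qquad \frac4{3h_3}+\frac3{4h_2}+\frac5{12h_1}.\]
This is only an illustration. We have not included fermions, for which see \cite{LiuMa3} in the fuzzy sphere case, nor a mechanism that keeps $h$ constant, for which see \cite{LiuMa4}.

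Some questions remain. We have not listed all solutions of (\ref{Teqs}) of positive rank. We also do not know whether the mere existence of a QLC for every metric, with no differentiability, regularity or transparency, already implies Lie type. Proposition~\ref{propwarp} proves this when $K\subseteq S^2V$, so only calculi with non-symmetric relations are at issue. Finally, fibres with nontrivial centre or without a central frame, such as finite graphs and $q$-deformed spheres, lie outside our hypotheses and would need other methods.

\begin{thebibliography}{99}

\bibitem{ArgMa} J.N. Argota-Quiroz and S. Majid, Quantum gravity on finite spacetimes and dynamical mass, arXiv:2206.02259.

\bibitem{BegMa} E.J. Beggs and S. Majid, {\em Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften 355, Springer (2020).

\bibitem{Bes} A.L. Besse, {\em Einstein Manifolds}, Springer (1987).

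\bibitem{ChoFre} Y.M. Cho and P.G.O. Freund, Non-Abelian gauge fields as Nambu-Goldstone fields, Phys. Rev. D 12 (1975) 1711.

\bibitem{Coq} R. Coquereaux and A. Jadczyk, {\em Riemannian Geometry, Fiber Bundles, Kaluza-Klein Theories and All That}, World Scientific (1988).

\bibitem{DKM} M. Dubois-Violette, R. Kerner and J. Madore, Noncommutative differential geometry of matrix algebras, J. Math. Phys. 31 (1990) 316--322.

\bibitem{FMR} A. Flamant, B. Mesland and A. Rennie, Comparison of Levi-Civita connections in noncommutative geometry, arXiv:2505.18692.

\bibitem{LiuMa1} C. Liu and S. Majid, Quantum Kaluza-Klein theory with $M_2(\C)$, arXiv:2303.06239.

\bibitem{LiuMa} C. Liu and S. Majid, Yang-Mills fields from fuzzy sphere quantum Kaluza-Klein model, arXiv:2312.14128.

\bibitem{LiuMa3} C. Liu and S. Majid, Fermions in the fuzzy sphere Kaluza-Klein model, arXiv:2409.06668.

\bibitem{LiuMa4} C. Liu and S. Majid, Kaluza-Klein ansatz from Lorentzian quantum gravity on the fuzzy sphere, arXiv:2507.21861.

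\bibitem{Mad} J. Madore, Modification of Kaluza-Klein theory, Phys. Rev. D 41 (1990) 3709.

\bibitem{MadMou} J. Madore and J. Mourad, On the origin of Kaluza-Klein structure, Phys. Lett. B 359 (1995) 43.

\bibitem{Ma:rev} S. Majid, Algebraic approach to quantum gravity IV: applications, arXiv:2604.06118.

\bibitem{Ma:time} S. Majid, Time-slicing quantum spacetimes, arXiv:2605.00520.

\bibitem{Opo} B. Opozda, Curvature bounded conjugate symmetric statistical structures with complete metric, arXiv:1805.07807.

\end{thebibliography}

\end{document}
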